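\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Extremal Domains]{Extremal Domains and Superharmonic Functions:\\
A Short Proof of Stahl's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider all domains to which a given function element at infinity extends as a
single-valued meromorphic function. Stahl's theorem asserts that some of them
have a complement of least logarithmic capacity, and that one of these contains
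all the others. A short proof is given, with no assumption on the singularities
of the function.

The extremal domain is obtained from the positivity set of a superharmonic
function on the Riemann surface, and existence and uniqueness both follow from
one inequality for Dirichlet integrals. The proof also answers a question of
Komlov, who found an error in the original existence argument.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A function $f$ that is meromorphic near infinity can usually be continued in a
single-valued way only after the plane has been cut. We look for the cut of
least logarithmic capacity. Its complement is called the extremal domain of $f$.
Such domains were introduced by Stahl \cite{St85}, mainly because of their role
in the convergence of diagonal Pad\'e approximants \cite{St97}.

Our subject is the Unique Existence Theorem \cite[Theorem 2]{St12}, according to
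which every $f$ has exactly one extremal domain. We prove it in its full
generality. The singularities of $f$ may form a set of positive capacity, and
$f$ may have infinitely many branches.

\subsection{An Example with Three Sheets}

Let $f(z)=((z-1)/(z+1))^{1/3}$ with $f(\infty)=1$. The best cut is $[-1,1]$. Let
$g$ be the Green function of its complement with pole at infinity. The Riemann
surface of $f$ consists of three copies of this complement, glued cyclically. We
put $g$ on the first copy and $-g$ on the other two.

Where the first copy meets another one, the resulting function is harmonic, by
reflection. Where the second meets the third, it equals $-g$ on both sides and
is superharmonic. So it is superharmonic everywhere over
$\C\setminus\{\pm1\}$, and it is positive exactly on the first copy. We shall
construct a function of this kind for an arbitrary $f$, without knowing the cut
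in advance.

\subsection{The Plan of the Paper}

The problem and the main theorem are formulated in Section \ref{s2}, first for a
function and then for a Riemann surface. Section \ref{s3} describes the
superharmonic function, and Section \ref{s4} discusses earlier work. The proofs
of these results are given in Section \ref{s5}. The classical tools that they
need are collected in Section \ref{s6}.

\subsection{Some Features of the Approach}

We take limits of functions and never of compact sets. The limit is
superharmonic, hence lower semicontinuous, so its positivity set is open without
further work. No topology of continua and no balayage are needed, and capacity
zero is not a separate case. The finer structure of the minimal set, studied in
Sections 4, 5 and 7 of \cite{St12}, is neither used nor treated here.

\section{The Extremal Problem and Its Unique Solution}\label{s2}

In this section we fix the terminology and state the main results. Logarithmic
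capacity is denoted by $\cp$.

\subsection{The Problem for a Function}

\begin{definition}\label{d1}
A domain $D\subset\Cb$ with $\infty\in D$ is admissible for $f$ if the germ of
$f$ at $\infty$ extends to a single-valued meromorphic function in $D$. The
compact set $K=\Cb\setminus D$ is then also called admissible. We put
\[
c_0:=\inf\{\cp(K): K\text{ admissible}\}.
\]
An admissible set $K_0$ is a minimal set if $\cp(K_0)=c_0$ and if $K_0\subset K$
for every admissible $K$ with $\cp(K)=c_0$. Its complement $D_0$ is an extremal
domain.
\end{definition}

\begin{theorem}[Existence and Uniqueness]\label{t1}
Every function $f$ meromorphic in a neighborhood of infinity has exactly one
minimal set $K_0$, and hence exactly one extremal domain $D_0$.
\end{theorem}

It follows that $K_0$ is the intersection of all admissible sets of capacity
$c_0$. These sets exceed $K_0$ by very little.

\begin{proposition}\label{p1}
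If $K$ is admissible and $\cp(K)=c_0$, then $\cp(K\setminus K_0)=0$.
\end{proposition}

\subsection{The Problem for a Riemann Surface}

Let $\cR$ be a Riemann surface, $\pi:\cR\to\Cb$ a non-constant holomorphic map,
and $\infty^{(0)}$ an unbranched point over $\infty$. A subset of $\cR$ is
\emph{schlicht} if $\pi$ is injective on it. We call $D\subset\Cb$ admissible
for $(\cR,\infty^{(0)})$ if it is the projection of a schlicht domain containing
$\infty^{(0)}$. The rest of Definition \ref{d1} is unchanged.

\begin{theorem}\label{t2}
For every pair $(\cR,\infty^{(0)})$ there is exactly one minimal set, and
Proposition \ref{p1} holds for it.
\end{theorem}

Theorem \ref{t1} is the case in which $\cR$ is the surface of all meromorphic
germs obtained by continuing $f$. So we work with Theorem \ref{t2} from now on.

A schlicht domain contains no branch points. We therefore delete them and assume
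that $\pi$ is locally conformal. A domain $D\ni\infty$ is then admissible if and
only if $\pi$ has a continuous section $\sigma_D:D\to\cR$ with
$\sigma_D(\infty)=\infty^{(0)}$. The set where two sections agree is open and
closed in their common domain; in particular, $\sigma_D$ is unique. We also
recall that $\cR$ has a countable base \cite{Fo}.

\section{A Characterization by a Superharmonic Function}\label{s3}

We now restate the problem in terms of Dirichlet integrals and describe its
solution.

\subsection{A Normalization}

After a dilation we may assume that $\{|z|>1/12\}\cup\{\infty\}$ is admissible.
Let $\sigma$ be its section. We have $c_0\le1/12$, and we put
\[
A:=\{1/2<|z|<\infty\}.
\]

\begin{lemma}\label{l1}
If $D$ is admissible and $\cp(\Cb\setminus D)\le1/12$, then $D\cup A$ is
admissible.
\end{lemma}

Thus $c_0$ is already the infimum over the admissible domains that contain $A$.
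We may therefore discard all other points over $A$ and work on the open set
\[
X:=\pi^{-1}(\{|z|<1/2\})\cup\sigma(\{1/12<|z|<\infty\})\subset\cR ,
\]
which need not be connected. Exactly one point of $X$ lies over each point of
$A$, and we identify $A$ with $\sigma(A)$.

\begin{definition}\label{d2}
A sheet is an open schlicht set $S$ with $A\subset S\subset X$. By $D(S)$ we
denote the component of $\pi(S)\cup\{\infty\}$ that contains $\infty$, and we
put $K(S):=\Cb\setminus D(S)$.
\end{definition}

The domain $D(S)$ is admissible. Conversely, let $D\supset A$ be admissible.
Then $\sigma_D=\sigma$ on $D\cap\{|z|\ge1/2\}$. Hence
$S=\sigma_D(D\setminus\{\infty\})$ is a connected sheet with $D(S)=D$.

\subsection{Capacity and Dirichlet Integrals}

We use $z=x+iy$ as local coordinate on $X$. For a measurable subset $E$ of $X$
or of $\C$ we write
\[
\langle u,v\rangle_E:=\frac1{2\pi}\iint_E\nabla u\cdot\nabla v\,dx\,dy,
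\qquad \|u\|_E^2:=\langle u,u\rangle_E ,
\]
and we drop the index if $E=X$. By $\mu(u)$ we denote the mean value of $u$ on
the unit circle $\T\subset A$. For functions in the Sobolev space $H^1_{\loc}$
it is taken in the sense of traces.

\begin{definition}\label{d3}
The class $\cV$ consists of all locally Lipschitz functions $v\ge0$ on $X$ with
compact support for which $\{v>0\}$ is schlicht. For a sheet $S$ we put
$\cV(S):=\{v\in\cV:\{v>0\}\subset S\}$.
\end{definition}

Every $v\in\cV$ belongs to $\cV(S)$ for the sheet $S=\{v>0\}\cup A$. Let
\[
e(t):=\frac1{\log(1/t)}\quad(0<t<1),\qquad e(0):=0,\qquad m:=e(c_0).
\]
The function $e$ is continuous and strictly increasing.

\begin{proposition}\label{p2}
For every sheet $S$ we have
\begin{equation}\label{f31}
e(\cp K(S))=\inf\{\|v\|^2:v\in\cV(S),\ \mu(v)=1\}.
\end{equation}
Consequently,
\begin{equation}\label{f32}
m=\inf\{\|v\|^2:v\in\cV,\ \mu(v)=1\}.
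\end{equation}
\end{proposition}

\subsection{The Extremal Function}

The next theorem is the core of the paper. Its inequality says that every nearly
optimal function is close, on its own sheet, to one fixed function $U$.

\begin{theorem}\label{t3}
There is a superharmonic function $U\in H^1_{\loc}(X)$ with $\mu(U)=1$ and the
following two properties.
\begin{itemize}
\item[(i)] The set $S_0:=\{U>0\}$ is a sheet.
\item[(ii)] For every sheet $S$ and every $w\in\cV(S)$ with $\mu(w)=1$,
\begin{equation}\label{f33}
\|U-w\|_S^2\le\|w\|^2-m .
\end{equation}
\end{itemize}
\end{theorem}

We shall deduce from this that $D(S_0)$ is the extremal domain.

\section{Remarks on History and Method}\label{s4}

\subsection{Earlier Proofs}

The prototype of the problem is Chebotarev's question about the continuum of
least capacity through finitely many points, answered by Gr\"otzsch \cite{Gr}
and by Lavrentiev. Theorems \ref{t1} and \ref{t2} and Proposition \ref{p1} are
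Stahl's statements \cite{St85,St12}. For existence, he takes a weak limit of
equilibrium measures and then the closure of the zero set of the limiting Green
function. For uniqueness, he gives a separate argument based on balayage and the
energy of signed measures.

Komlov \cite{Ko} has observed that this existence argument relies on the claim
that every logarithmic potential is continuous quasi everywhere (see the proof
of \cite[Lemma 6]{St12}), and he has given a counterexample to that claim. By a
different method he proves existence for functions that can be continued along
all paths avoiding a compact polar set. He leaves the case of an arbitrary germ
open \cite[Question 1]{Ko}. Theorem \ref{t1} answers this question
affirmatively.

For finitely many singularities there is also the approach of Perevoznikova and
Rakhmanov, presented in \cite[Section 3]{AY}. A weighted version of that case is
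treated in \cite{BSY}, where existence comes from compactness in the Hausdorff
metric, and uniqueness from a symmetry property and Dirichlet integrals.

\subsection{Sources of the Method}

The operation $v\mapsto\widehat v$ of Subsection \ref{s52} is taken from the
work of Conti, Terracini and Verzini on finite systems of densities with
disjoint supports. They use positive parts of convex combinations of such
functions to prove uniqueness, and they derive a supersolution inequality for
$\widehat v$ at a minimizer \cite[Theorems 4.1 and 5.1]{CTV}. Behind this stands
the convexity of the energy of maps into trees \cite{GS}. Stahl's auxiliary
function $h_0$ in \cite[Subsection 9.3]{St12}, pieced together from the sum and
the absolute difference of two Green functions, is a close relative of the
function in our Lemma \ref{l2}. Lemma \ref{l1} is essentially
\cite[Proposition 1]{Ko}, and Lemma \ref{l4} is a form of Dirichlet's principle.

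What we add is the use of these ideas on the Riemann surface, with the points of
a fiber in the role of the densities, and the derivation of both existence and
uniqueness from \eqref{f33}. No result of the papers cited in this section is
assumed below.

\section{Proofs}\label{s5}

The labels (C), (H) and (S) refer to the standard facts listed in Subsection
\ref{s61}.

\subsection{The Two Reductions}

\begin{proof}[Proof of Lemma \ref{l1}]
By (C), the image of $\Cb\setminus D$ under $z\mapsto|z|$ has capacity at most
$1/12$. It cannot cover the interval $(1/12,1/2)$, which contains segments of
larger capacity. Hence $D$ contains a circle $|z|=r$ with $1/12<r<1/2$.

Follow a path in $D$ from $\infty$ until it first meets this circle. The
sections $\sigma_D$ and $\sigma$ agree along the path, hence along the circle,
hence near the circle. So $\sigma$ on $\{|z|>r\}\cup\{\infty\}$ and $\sigma_D$
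on $D\cap\{|z|\le r\}$ together form a section over $D\cup\{|z|>r\}$. We
restrict it to the domain $D\cup A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We apply Lemma \ref{l4} to $D(S)$. Each competitor in that lemma lifts to an
element of $\cV(S)$, which gives the inequality $\ge$ in \eqref{f31}.

Conversely, let $v\in\cV(S)$ with $\mu(v)=1$, let $0<\varepsilon<1$, and let
$S'$ be the component of $S$ that contains $A$. The restriction of
$(v-\varepsilon)^+$ to $S'$ has compact support in $S'$. Its mean on $\T$ is at
least $1-\varepsilon$, and its norm is at most $\|v\|$. Projecting it to the
plane, we get $(1-\varepsilon)^2e(\cp K(S))\le\|v\|^2$. Letting
$\varepsilon\to0$ proves \eqref{f31}, and the infimum over all sheets gives
\eqref{f32}.
\end{proof}

\subsection{An Addition in the Class $\cV$}\label{s52}

For $v\in\cV$ we define
\[
v^\flat(z):=\sum_{\zeta\in X,\ \pi(\zeta)=z}v(\zeta)\quad\text{on }\C,
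\qquad \widehat v:=2v-v^\flat\circ\pi\quad\text{on }X .
\]
The sum has at most one non-zero term. A partition of unity on $\supp v$ shows
that $v^\flat$ is Lipschitz, so $\widehat v$ is locally Lipschitz. We have
$\widehat v=v$ on $\{v>0\}\cup A$, and $\widehat v=-v^\flat\circ\pi$ on
$\{v=0\}$. With (H) it follows that
\begin{equation}\label{f51}
|\widehat v|=v^\flat\circ\pi,\qquad
|\nabla\widehat v|=|\nabla v^\flat|\circ\pi\ \text{ a.e.},\qquad
\|v^\flat\|_{\C}=\|v\| .
\end{equation}
The definition also gives
\begin{equation}\label{f52}
\widehat v(\zeta)+\widehat v(\zeta')\le0
\quad\text{if }\zeta\ne\zeta'\text{ and }\pi(\zeta)=\pi(\zeta').
\end{equation}

\begin{lemma}\label{l2}
If $v,w\in\cV$, then $s:=(\widehat v+\widehat w)^+$ belongs to $\cV$, and
\[
\mu(s)=\mu(v)+\mu(w),\qquad
\|s\|^2=\|v\|^2+2\langle\widehat v,w\rangle+\|w\|^2 .
\]
\end{lemma}

\begin{proof}
The function $s$ is locally Lipschitz, and it has compact support because
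$s\le v+w$. By \eqref{f52} it is positive at no more than one point of each
fiber. Thus $s\in\cV$. On $A$ we have $s=v+w$, which gives the formula for
$\mu(s)$.

Let $W:=\{w>0\}$. Outside $\pi(W)$ we have $s^\flat=v^\flat$. We claim that
\[
s^\flat\circ\pi=|\widehat v+w|\quad\text{on }W .
\]
Let $\zeta\in W$. If $\widehat v(\zeta)\ge0$, then
$s(\zeta)=\widehat v(\zeta)+w(\zeta)>0$, and the claim holds at $\zeta$. If
$\widehat v(\zeta)<0$, then $v$ is positive at another point $\zeta'$ of the
same fiber. The function $\widehat v+\widehat w$ takes opposite values at
$\zeta$ and $\zeta'$, and is negative on the rest of the fiber. So the claim
holds again.

From (H) and \eqref{f51} we now obtain
\[
\|s\|^2=\|\widehat v+w\|_W^2+\|v^\flat\|^2_{\C\setminus\pi(W)}
=\|v^\flat\|_{\C}^2+2\langle\widehat v,w\rangle+\|w\|^2 .\qedhere
\]
\end{proof}

\subsection{The Construction of the Extremal Function}

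\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{f32} there are $v_n\in\cV$ with $\mu(v_n)=1$ and $\|v_n\|^2\to m$.
Lemma \ref{l3} shows that the functions $v_n^\flat$ are bounded in $H^1$ on
every disk of $\C$. By \eqref{f51}, the functions $\widehat v_n$ are bounded in
$H^1$ on every schlicht disk of $X$. Countably many such disks cover $X$, so
after passing to a subsequence we have
\[
\widehat v_n\rightharpoonup U\quad\text{weakly in }H^1_{\loc}(X).
\]
Then $\mu(U)=1$, and $U\ge0$ a.e.\ on $A$. For every sheet $S$, \eqref{f51}
gives $\|\widehat v_n\|_S\le\|v_n\|$. By weak lower semicontinuity,
\begin{equation}\label{f53}
\|U\|_S^2\le m .
\end{equation}

Let $w\in\cV$ and $t>0$. We apply Lemma \ref{l2} to $v_n$ and $tw$. Since
$m\,\mu(s)^2\le\|s\|^2$ for all $s\in\cV$, we get
\[
m\,(1+t\mu(w))^2\le\|v_n\|^2+2t\langle\widehat v_n,w\rangle+t^2\|w\|^2 .
\]
Let $n\to\infty$, subtract $m$, divide by $2t$, and let $t\to0$. The result is
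\begin{equation}\label{f54}
\langle U,w\rangle\ge m\,\mu(w)\ge0\quad\text{for all }w\in\cV .
\end{equation}
Every smooth $w\ge0$ with compact support in a schlicht disk belongs to $\cV$.
So by (S) we may take $U$ to be superharmonic on $X$.

The set $S_0=\{U>0\}$ is now open, and it contains $A$ by the minimum principle.
If it contained two points of one fiber, then $U$ would be positive on two
disjoint disks over the same disk of the plane. This is impossible, because the
linear inequality \eqref{f52} passes to the weak limit and holds for $U$ almost
everywhere. We have proved (i).

Finally, for $S$ and $w$ as in (ii), \eqref{f53} and \eqref{f54} give
\[
\|U-w\|_S^2=\|U\|_S^2-2\langle U,w\rangle+\|w\|^2\le m-2m+\|w\|^2 .\qedhere
\]
\end{proof}

\subsection{Existence and Uniqueness}

Let $U$ and $S_0$ be as in Theorem \ref{t3}, and put $D_0:=D(S_0)$ and
$K_0:=K(S_0)$. The set $K_0$ is admissible.

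\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2} and of Proposition
\ref{p1}]
\emph{Step 1: $\cp(K_0)=c_0$.} Take $v_n\in\cV$ with $\mu(v_n)=1$ and
$\|v_n\|^2\to m$, and put $S_n:=\{v_n>0\}\cup A$. From \eqref{f33}, and then
from Lemma \ref{l3} with $G=A$, we get
\begin{equation}\label{f55}
\|U-v_n\|_{S_n}\to0,\qquad \mu(|U-v_n|)\to0 .
\end{equation}

Fix $n$ and a relatively compact open neighborhood $N\subset X$ of
$\T\cup\supp v_n$. For small $\delta>0$, the radial mollification $U_\delta$ of
$U$ in the coordinate $z$ is defined and smooth on $N$. It satisfies
$U_\delta\le U$ by (S), and $U_\delta\to U$ in $H^1(N)$ as $\delta\to0$.
Therefore
\[
\varphi:=\min(U_\delta^+,v_n),
\]
extended by zero outside $N$, belongs to $\cV(S_0)$. Almost everywhere on
$\{v_n>0\}$ the gradient of $\varphi$ is one of $0$, $\nabla U_\delta$ and
$\nabla v_n$. Moreover, $\varphi\ge v_n-|U_\delta-v_n|$ on $N$. Hence
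\[
\|\varphi\|\le\|v_n\|+\|U_\delta-v_n\|_{\{v_n>0\}},\qquad
\mu(\varphi)\ge1-\mu(|U_\delta-v_n|).
\]
By \eqref{f31} we have $\sqrt{e(\cp K_0)}\,\mu(\varphi)\le\|\varphi\|$. Letting
$\delta\to0$, we obtain
\[
\sqrt{e(\cp K_0)}\,\bigl(1-\mu(|U-v_n|)\bigr)\le\|v_n\|+\|U-v_n\|_{S_n}.
\]
Now let $n\to\infty$. By \eqref{f55} we get $e(\cp K_0)\le m=e(c_0)$, and so
$\cp(K_0)=c_0$.

\smallskip
\emph{Step 2: every admissible $D$ with $\cp(\Cb\setminus D)=c_0$ lies in
$D_0$.} By Lemma \ref{l1} we may enlarge $D$ and assume that $D\supset A$; the
capacity of the complement remains $c_0$. Then $D=\pi(S)\cup\{\infty\}$ for a
connected sheet $S$. By \eqref{f31} there are $w_n\in\cV(S)$ with $\mu(w_n)=1$
and $\|w_n\|^2\to m$. Inequality \eqref{f33} gives $\|U-w_n\|_S\to0$, and we have
$\mu(U-w_n)=0$. By Lemma \ref{l3} with $G=\pi(S)$, it follows that $w_n\to U$ in
$L^2_{\loc}(S)$.

Thus $U\ge0$ a.e.\ on $S$, and the minimum principle yields $U>0$ on $S$. This
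means that $S\subset S_0$, and therefore $D\subset D_0$.

Steps 1 and 2 show that $K_0$ is a minimal set. Two minimal sets contain each
other, so there is only one.

\smallskip
\emph{Step 3: Proposition \ref{p1}.} There is nothing to prove if $c_0=0$.
Otherwise, since $K_0\subset K$ and the capacities agree, the equilibrium
measure of $K_0$ is also an equilibrium measure of $K$. By (C), its potential
equals $\log(1/c_0)$ quasi everywhere on $K$ and is strictly smaller in $D_0$.
Hence $K\cap D_0=K\setminus K_0$ has capacity zero.
\end{proof}

\section{Some Tools from Potential Theory}\label{s6}

This section is independent of the preceding ones except for notation.

\subsection{Standard Facts}\label{s61}

\begin{itemize}
\item[(C)] (See \cite[Chapters 3--5]{Ra}.) Capacity is monotone, is continuous
along decreasing sequences of compact sets, and does not increase under
$1$-Lipschitz maps. A disk of radius $r$ has capacity $r$, and a segment of
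length $\ell$ has capacity $\ell/4$. Let $K$ be compact with $\cp(K)>0$, and let
$\omega$ be its equilibrium measure. The function
$g(z)=\int\log|z-t|\,d\omega(t)-\log\cp(K)$ vanishes quasi everywhere on $K$. In
the unbounded component of the complement it is positive and is the Green
function with pole at $\infty$.

\item[(H)] (See \cite[Chapter 4]{EG}.) The gradients of two functions in
$H^1_{\loc}$ agree a.e.\ on the set where the functions agree, and
$|\nabla|u||=|\nabla u|$ a.e. We also use the Poincar\'e and trace inequalities
on bounded smooth domains, and the local convergence of mollifications in $H^1$.

\item[(S)] (See \cite[Section 4.1]{Ho} and \cite[Chapter 2]{Ra}.) A locally
integrable function with $\Delta U\le0$ in the sense of distributions agrees
a.e.\ with a unique superharmonic function. The latter is lower semicontinuous
and dominates its mollifications by non-negative radial kernels. If it is
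non-negative a.e.\ on a domain, then it is either identically zero or everywhere
positive there (minimum principle).
\end{itemize}

\subsection{Two Lemmas on Dirichlet Integrals}

\begin{lemma}\label{l3}
Let $G\subset\C$ be a domain containing $\T$, and let $L\subset G$ be compact.
There is a constant $C$ such that for all $h\in H^1_{\loc}(G)$,
\[
\|h\|_{L^2(L)}+\mu(|h|)\le C\,\bigl(\|h\|_G+|\mu(h)|\bigr).
\]
\end{lemma}

\begin{proof}
Choose a smooth domain $G'$, relatively compact in $G$, that contains
$L\cup\T$. Let $a$ be the mean of $h$ over $G'$. The Poincar\'e and trace
inequalities bound $\|h-a\|_{L^2(G')}+\mu(|h-a|)$ by a multiple of $\|h\|_G$. It
remains to note that $|a|\le|\mu(h)|+\mu(|h-a|)$.
\end{proof}

\begin{lemma}\label{l4}
Let $D\subset\Cb$ be a domain whose complement $K$ lies in $\{|z|<1\}$. Then
$e(\cp K)=\inf\|v\|_{\C}^2$, where $v$ runs through the Lipschitz functions
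$v\ge0$ with compact support in $D\setminus\{\infty\}$ and $\mu(v)=1$.
\end{lemma}

\begin{proof}
First let $D$ be bounded by finitely many smooth curves. Let $g$ be its Green
function with pole at $\infty$, extended by zero, and put
\[
p:=g-\log^+|z|,\qquad \gamma:=\log(1/\cp K)>0 .
\]
The function $p$ is bounded, Lipschitz and zero on $K$. It is harmonic in
$D\setminus\T$, with $p(\infty)=\gamma$, so $\mu(p)=\gamma$. In
$D\setminus\{\infty\}$, the distribution $-\Delta p$ is arc length on $\T$.
Green's formula therefore gives $\langle p,v\rangle_{\C}=\mu(v)=1$ for every
competitor $v$, and also $\|p\|_{\C}^2=\mu(p)=\gamma$. By the Cauchy--Schwarz
inequality, $\|v\|_{\C}^2\ge1/\gamma$.

For the opposite estimate, let $M:=\sup p$ and
$p_\varepsilon:=(p-\varepsilon-\varepsilon\log^+|z|)^+$. This function has
compact support in $D\cap\{|z|\le\exp(M/\varepsilon)\}$, and
\[
\mu(p_\varepsilon)\ge\gamma-\varepsilon,\qquad
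\|p_\varepsilon\|_{\C}\le\sqrt\gamma+\sqrt{M\varepsilon}.
\]
Taking $v=p_\varepsilon/\mu(p_\varepsilon)$ and letting $\varepsilon\to0$, we
see that the infimum is $1/\gamma$.

If $K\ne\emptyset$ is arbitrary, we exhaust $D$ by an increasing sequence of
smoothly bounded domains containing $\{|z|\ge1\}$. Every competitor is supported
in one of them, and the capacities of their complements decrease to $\cp(K)$.
The formula follows. If $K=\emptyset$, the infimum is at most that for
$K=\{0\}$, which is zero.
\end{proof}

\end{document}
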